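\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
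\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cor}{\mathrm{cor}}

\begin{document}

\title{On Schur indices of finite orthogonal groups\\ and real simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Taylor and Vinroot, completed by Vinroot, a finite simple group is strongly real exactly when all of its representations can be written over $\RR$. We strengthen this from the real field to character fields. We prove that every irreducible character has Schur index $1$ over $\QQ$ for $\gO^{\pm}(N,q)$ and $\SO^{\pm}(N,q)$ with $q$ odd, and for $\Sp(2n,q)$, $\gO^{\pm}(2n,q)$ and $\Om^{\pm}(2n,q)$ with $q$ even. Apart from $J_2$ and three families over fields of odd non-square order, we show that a finite simple group is strongly real if and only if its rational group algebra is a product of matrix algebras over totally real fields. For the three families we give explicit real splitting fields. For one of them, $\PSp(2n,q)$, we find every division algebra and show that index $2$ occurs.
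\end{abstract}

\section{Introduction}

Let $\chi$ be an irreducible complex character of a finite group $G$, and let $k$ be a subfield of $\mathbb{C}$. The \emph{Schur index} $m_k(\chi)$ is the least positive integer $m$ such that $m\chi$ is afforded by a representation over the field $k(\chi)$ generated by the values of $\chi$. We write $m(\chi)=m_{\QQ}(\chi)$. All the $m(\chi)$ equal $1$ precisely when $\QQ G$ is a product of matrix algebras over fields. The group $G$ is \emph{real} if all of its characters are real-valued, \emph{strongly real} if each element is a product of two elements of order at most $2$, and \emph{totally orthogonal} if it is real and $m_{\RR}(\chi)=1$ for all $\chi$. Total orthogonality therefore describes the division algebras in $\QQ G$ at the infinite places only.

A conjecture attributed to Tiep asserted that a finite simple group is strongly real if and only if it is totally orthogonal. Taylor and Vinroot \cite[Theorem 3.2]{TV} proved it for all simple groups except $\Sp(2n,q)$ and $\Om^{\pm}(4m,q)$ with $q$ even, relying in odd characteristic on Gow \cite{Go85}. Vinroot \cite{Vi1,Vi2} then settled those two families by counting involutions. Less is known over $\QQ$. Among classical groups, Schur indices have been studied for special linear groups \cite{Tu01}, for $\Sp(4,q)$ \cite{Go76,Pr}, for unipotent characters \cite{Lu}, and for regular and semisimple characters \cite{Oh88,Oh03}. The character fields of the symplectic and special orthogonal groups are treated in \cite{ST}. We know of no earlier result giving the rational Schur indices of all characters of orthogonal or symplectic groups of arbitrary rank.

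Section \ref{Pre} contains notation and the induction theorem on which the paper rests. In Section \ref{Simple} we give the main result, Theorem \ref{main}. It says that all Schur indices of a strongly real simple group are $1$, unless the group is $J_2$ or one of $\Om(2n+1,q)$, $\POm^+(4m,q)$, $\PSp(2n,q)$ with $q$ an odd non-square. For these three families it gives real splitting fields of degree at most $2$ over the character field. Since all the fields involved are real, the results of \cite{TV,Vi1,Vi2} on simple groups other than $J_2$ follow, with no count of involutions.

In Section \ref{Twisted} we check the hypothesis of the induction theorem for classical groups, and in Section \ref{Results} we draw the consequences. Theorems \ref{Oodd} and \ref{even} show that all Schur indices are $1$ for the orthogonal and special orthogonal groups over every finite field, and for the symplectic groups in characteristic two. Theorem \ref{Omodd} treats $\Om^{\pm}(N,q)$. Theorem \ref{PSp} gives all the division algebras for $\PSp(2n,q)$ with $q\equiv 1 \pmod 4$, and Corollary \ref{sharp} shows that they can be noncommutative. For $\Om(2n+1,q)$ and $\POm^+(4m,q)$ with $q$ an odd non-square, we do not determine exactly which characters have index $2$.

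Several of the ideas have precedents. In odd characteristic, the reduction to Sylow $2$-subgroups attached to elements of odd order is the strategy that Gow \cite{Go85} used over $\RR$. The use of Gelfand--Graev characters and their generalizations to bound Schur indices goes back to Gow, Ohmori and Geck \cite{Go76,Oh88,Ge}, and the use of character values to Feit \cite{Fe}. Semilinear Schur indices are studied by J.~Taylor \cite{Ta}, and are closely related to the Clifford classes of Turull \cite{Tu94}.

\section{Preliminaries} \label{Pre}

\subsection{The finite classical groups}

Let $q$ be a power of a prime $p$. Let $V$ be a non-degenerate orthogonal or symplectic space over $\FF_q$, of even dimension if $p=2$, and let $I(V)$ be its isometry group. Homomorphisms $\alpha$ to $\ZZ/2$ are written additively, and $\psi\alpha$ means the product of a character $\psi$ with $(-1)^{\alpha}$. Let $\delta:\gO(V)\to\ZZ/2$ be given by the determinant if $q$ is odd, and by the Dickson invariant if $q$ is even. Its kernel is $\SO(V)$ or $\Om(V)$, respectively.

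For $q$ odd, the spinor norm $\theta:\gO(V)\to\ZZ/2$ vanishes on the reflection in $v$ exactly when $(v,v)$ is a square, and $\Om(V)=\ker\delta\cap\ker\theta$. Scaling the form by a non-square replaces $\theta$ by $\theta+\delta$. If $\dim V\geq 2$, then $\theta$ is nontrivial on every maximal torus of $\SO(V)$. If $g$ stabilizes a totally isotropic subspace $Y$, then $g$ and $g|_{Y^{\perp}/Y}$ have the same determinant, and they have the same spinor norm provided $\det(g|_Y)$ is a square.

The following groups are known to be real: $\gO(V)$ for all $q$, $\Sp(V)$ for $q$ even, and $\SO(V)$ for $q$ odd and $\dim V\not\equiv 2\pmod 4$. See \cite{Wo,Go81,EN} and \cite[Proposition 5.1]{TV}. By the Brauer--Speiser theorem, $m(\chi)\leq 2$ when $\chi$ is real-valued. So for these groups it will be enough to show that the Schur indices are odd.

\subsection{Characters and semilinear Schur indices}

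Let $e$ be a multiple of $8p$ and of the order of the classical group under study. Put $L=\QQ(\zeta_e)$ and $\Gamma=\Gal(L/\QQ)=(\ZZ/e)^{\times}$. For $\sigma\in\Gamma$, the power $x^{\sigma}$ is defined for any group element $x$ with $x^e=1$, and $\bar\sigma$ denotes the image of $\sigma$ in $\FF_p^{\times}$.

A \emph{$\Gamma$-group} is a finite group $\Pi$ with a homomorphism $\pi\mapsto\sigma_{\pi}$ to $\Gamma$ whose \emph{kernel} $\Pi_0$ has exponent dividing $e$. Subgroups of $\Pi$ are $\Gamma$-groups, and so are quotients by normal subgroups contained in $\Pi_0$. A \emph{semilinear module} is a finite-dimensional $L$-space on which $\Pi$ acts, with each $\pi$ acting $\sigma_{\pi}$-semilinearly. Its character is that of the underlying $L\Pi_0$-module. Differences of such characters are called \emph{realizable}, and they form a ring. Semilinear modules can be induced from a subgroup $H$, and on characters this is given by
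\begin{equation} \label{ind}
(\Ind_H^{\Pi}\varphi)(x)=\frac{1}{|H|}\sum_{\pi\in\Pi,\ \pi^{-1}x\pi\in H_0}\sigma_{\pi}\big(\varphi(\pi^{-1}x\pi)\big).
\end{equation}

If $B\leq\Pi_0$ is normal in $\Pi$, then $\Pi$ acts on $\Irr(B)$ by $(\pi\varphi)(\pi x\pi^{-1})=\sigma_{\pi}(\varphi(x))$. Invariance and stabilizers $\Pi_{\varphi}$ always refer to this action. We say that $\varphi$ \emph{extends semilinearly} if some semilinear $\Pi_{\varphi}$-module affords $\varphi$ on restriction to $B$.

Let $\psi\in\Irr(\Pi_0)$, and let $\Gal(L/K)$ be the image of $\Pi_{\psi}$ in $\Gamma$. By Schur's lemma, an $L$-representation affording $\psi$ extends to a projective semilinear representation of $\Pi_{\psi}$. Its factor set defines a class $[\psi]_{\Pi}\in H^2(\Gal(L/K),L^{\times})\subseteq\mathrm{Br}(K)$, whose index we denote by $m_{\Pi}(\psi)$. Semilinear modules are the modules for the skew group algebra of $\Pi$ over $L$. The simple components of this algebra correspond to the $\Pi$-orbits on $\Irr(\Pi_0)$, and their Brauer classes are the $[\psi]_{\Pi}$, up to sign. This gives the following standard facts (compare \cite{Ta}).

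\begin{lemma} \label{basic}
Let $\Pi$ be a $\Gamma$-group.
\begin{enumerate}
\item[(i)] A virtual character of $\Pi_0$ is realizable if and only if it is $\Pi$-invariant and contains each $\psi\in\Irr(\Pi_0)$ with multiplicity divisible by $m_{\Pi}(\psi)$.
\item[(ii)] We have $m_{\Pi}(\psi)=1$ if and only if $\psi$ extends semilinearly.
\item[(iii)] If $\Pi=G\times\Gal(L/k)$, then $m_{\Pi}(\psi)=m_k(\psi)$, and up to sign $[\psi]_{\Pi}$ is the class of the simple component of $kG$ belonging to $\psi$.
\end{enumerate}
\end{lemma}

Suppose $\Pi=\Pi_0H$ and $\varphi$ is realizable for $H$. Then \eqref{ind} is ordinary induction from $H_0$ to $\Pi_0$, so
\begin{equation} \label{divides}
m_{\Pi}(\psi)\ \text{ divides }\ \langle\psi|_{H_0},\varphi\rangle .
\end{equation}
We call $\Pi$ \emph{split} if $m_{\Pi}(\psi)=1$ for all $\psi$. Passing to a subgroup containing $\Pi_0$ replaces each index by a divisor, and so preserves this property.

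\begin{lemma} \label{tools}
Let $\Pi$ be a $\Gamma$-group, let $B\leq\Pi_0$ be normal in $\Pi$, and let $\varphi\in\Irr(B)$.
\begin{enumerate}
\item[(i)] If $\varphi$ extends semilinearly and $\Pi_{\varphi}/B$ is split, then $m_{\Pi}(\psi)=1$ for every $\psi\in\Irr(\Pi_0)$ lying over $\varphi$.
\item[(ii)] Suppose $B=\prod_{i\in J}B_i$ is a direct product, $\Pi$ acts on $J$ with $\pi B_i\pi^{-1}=B_{\pi i}$, and $\varphi=\bigotimes\varphi_i$. If each $\varphi_i$, inflated to $B$, extends semilinearly in the stabilizer $\Pi_i$ of $i$, then $\varphi$ extends semilinearly.
\item[(iii)] Suppose $\Pi$ is split and $\alpha:\Pi\to\ZZ/2$ is a homomorphism. If no $\psi\in\Irr(\Pi_0)$ and $\pi\in\Pi$ satisfy $\pi\psi=\psi\alpha\neq\psi$, then $\ker\alpha$ is split.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\tilde\varphi$ be a semilinear extension. By Clifford theory, $\psi$ is induced from $\tilde\varphi\rho$ for a unique $\rho\in\Irr((\Pi_{\varphi})_0/B)$, and uniqueness gives $\Pi_{\psi}=\Pi_0\Pi_{\varphi,\rho}$. Tensor $\tilde\varphi$ with a semilinear extension of $\rho$, and induce from $\Pi_{\varphi,\rho}$ to $\Pi_{\psi}$. The result affords $\psi$.

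(ii) We may assume $\Pi=\Pi_{\varphi}$. For one $i$ in each orbit $\cO$, take a semilinear $\Pi_i$-module $U_i$ affording $\varphi_i$. Then $\Ind_{\Pi_i}^{\Pi}U_i=\bigoplus_{j\in\cO}U_j$, where $U_j$ affords $\varphi_j$ and $\Pi$ permutes the summands. Hence $\Pi$ acts semilinearly on the tensor product over $L$ of all the $U_j$.

(iii) Let $\varphi'\in\Irr(\Pi_0\cap\ker\alpha)$ lie under $\psi$. Only $\psi$ and $\psi\alpha$ lie over $\varphi'$. So the sum of the $\Pi$-orbit of $\psi$, which is realizable, contains $\varphi'$ exactly once on restriction.
\end{proof}

For homomorphisms $\alpha,\beta$ from a $\Gamma$-group $S$ to $\ZZ/2$, let $\alpha\cup\beta\in H^2(S,L^{\times})$ be the class of $(w,w')\mapsto(-1)^{\alpha(w)\beta(w')}$. This pairing is symmetric and biadditive. For $\beta$ defined on a subgroup $S'$, it satisfies the projection formula $\alpha\cup\cor\,\beta=\cor(\alpha|_{S'}\cup\beta)$. Define $\iota:S\to\ZZ/2$ by $\sigma_w\equiv(-1)^{\iota(w)}\pmod 4$. The coboundary of the cochain which is $1$ on $\ker\alpha$ and $\sqrt{-1}$ elsewhere shows that
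\begin{equation} \label{square}
\alpha\cup\alpha=\iota\cup\alpha .
\end{equation}
If $S=\Gal(L/K)$ and $\alpha,\beta$ cut out $K(\sqrt a)$ and $K(\sqrt b)$, then $\alpha\cup\beta$ is the class of the quaternion algebra $(a,b)_K$. By the Hasse principle, it vanishes if and only if $\alpha$ kills the norm residue symbol $(b,L/K)_v$ at every place $v$ of $K$. If $v$ lies over a prime $\ell$ and $b$ is an integer prime to $\ell$, then \cite[Chapter XIV]{Se}
\begin{equation} \label{artin}
(b,L/K)_v\equiv b^{-[K_v:\QQ_{\ell}]}\pmod{e_{\ell}},\qquad (b,L/K)_v\equiv 1\pmod{e/e_{\ell}},
\end{equation}
where $e_{\ell}$ is the $\ell$-part of $e$. If $v$ is real, then $(-1,L/K)_v=-1$.

Now let $\tilde G$ be a finite group with a surjection $\delta:\tilde G\to\ZZ/2$, with kernel $G$. For $\Delta\leq\Gamma$ and a homomorphism $\kappa:\Delta\to\ZZ/2$, define
$$\tilde G_{\kappa}=\{(g,\sigma)\in\tilde G\times\Delta \mid \delta(g)=\kappa(\sigma)\}.$$
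This is a $\Gamma$-group with kernel $G$, and it equals $G\times\Delta$ when $\kappa=0$.

\begin{lemma} \label{twist}
Suppose $\chi\in\Irr(G)$ is the restriction of $\tilde\chi\in\Irr(\tilde G)$. Define $\eta:\Delta_{\chi}\to\ZZ/2$ by $\eta(\sigma)=0$ if $\sigma\tilde\chi=\tilde\chi$, and $\eta(\sigma)=1$ if $\sigma\tilde\chi=\tilde\chi\delta$. Then $[\chi]_{\tilde G_{\kappa}}=[\chi]_{G\times\Delta}+\eta\cup\kappa$.
\end{lemma}
\begin{proof}
Let $\rho$ afford $\tilde\chi$. For $\sigma\in\Delta_{\chi}$, choose a $\sigma$-semilinear bijection $J_{\sigma}$ with $J_{\sigma}\rho(g)=(-1)^{\eta(\sigma)\delta(g)}\rho(g)J_{\sigma}$. The factor set of the $J_{\sigma}$ represents $[\chi]_{G\times\Delta}$. The factor set of $(g,\sigma)\mapsto\rho(g)J_{\sigma}$ on the stabilizer of $\chi$ in $\tilde G_{\kappa}$ differs from it by $(-1)^{\eta(\sigma)\kappa(\sigma')}$.
\end{proof}

\subsection{An induction theorem}

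For $c\in\Pi_0$, define the \emph{twisted centralizer}
$$\Pi(c)=\{\pi\in\Pi \mid \pi c\pi^{-1}=c^{\sigma_{\pi}}\}.$$
It is a $\Gamma$-group with kernel $C_{\Pi_0}(c)$. Call a $\Gamma$-group \emph{$2$-split} if every invariant virtual character of its kernel becomes realizable on restriction to a Sylow $2$-subgroup.

\begin{lemma} \label{section}
Let $R\leq\Pi_0$ be a normal subgroup of $\Pi$ of odd order. If $\Pi/R$ has a split subgroup of odd index, then $\Pi$ is $2$-split.
\end{lemma}
\begin{proof}
Let $\chi$ be an invariant virtual character, and put $\chi'(x)=\chi(x_2)$, where $x_2$ is the $2$-part of $x$. Then $\chi'$ is an invariant virtual character, since it comes from an Adams operation. It is constant on cosets of $R$, by Sylow's theorem in $\langle x_2\rangle R$. So it is realizable for the split subgroup, and hence for a Sylow $2$-subgroup $P$ of $\Pi$. Finally, $\chi'=\chi$ on $P_0$.
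\end{proof}

The next result is a semilinear form of the Brauer--Witt reduction. Its proof adapts the familiar prime ideal proof of Brauer's induction theorem.

\begin{theorem} \label{induction}
If $\Pi(c)$ is $2$-split for every $c\in\Pi_0$ of odd order, then $m_{\Pi}(\psi)$ is odd for every $\psi\in\Irr(\Pi_0)$.
\end{theorem}
\begin{proof}
Let $\chi$ be the sum of the $\Pi$-orbit of $\psi$. Let $\mathcal{R}$ be the ring of realizable virtual characters, and let $\mathcal{I}$ be the ideal $\{f\in\mathcal{R}\mid f\chi\in\mathcal{R}\}$. We must show that $\mathcal{I}$ contains an odd integer. If it does not, then $\mathcal{I}+2\mathcal{R}$ lies in a maximal ideal. The ring of all functions $\Pi_0\to\ZZ[\zeta_e]$ is integral over $\mathcal{R}$. Hence there are $c\in\Pi_0$ and a prime $\mathfrak{p}$ of $\ZZ[\zeta_e]$ above $2$ such that $f(c)\in\mathfrak{p}$ for all $f\in\mathcal{I}$. Replacing $c$ by its $2'$-part does not change character values modulo $\mathfrak{p}$, so we may assume that $c$ has odd order $n$.

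Let $P$ be a Sylow $2$-subgroup of $\Pi(c)$, and put $H=\langle c\rangle\rtimes P$, so that $H_0=\langle c\rangle\times P_0$. Fix a primitive $n$th root of unity $\zeta$. Letting $c$ act as $\zeta$ and $\pi\in P$ as $\sigma_{\pi}$ makes $L$ a semilinear $H$-module, with character $\lambda$ say. Write the restriction of $\chi$ to $C_{\Pi_0}(c)$ as $\sum_j\chi_j$, where $c$ acts as $\zeta^j$ in each constituent of $\chi_j$. Each $\chi_j$ is $\Pi(c)$-invariant, so $\chi_j|_{P_0}$ is realizable for $P$. Therefore $\chi|_{H_0}=\sum_j\lambda^j\otimes\chi_j|_{P_0}$ is realizable for $H$.

Put $f_a=\Ind_H^{\Pi}\lambda^a$. By \eqref{ind} we have $f_a\chi=\Ind_H^{\Pi}(\lambda^a\chi|_{H_0})$, so $f_a\in\mathcal{I}$. Also $f_a(c)=|H|^{-1}\sum\zeta^{ak\sigma_{\pi}}$, where the sum is over those $\pi$ for which $\pi^{-1}c\pi$ is a power $c^k$. Such a $\pi$ lies in $\Pi(c)$ exactly when $k\sigma_{\pi}\equiv 1\pmod n$. Thus
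$$\sum_{a \bmod n}\zeta^{-a}f_a(c)=n\,[\Pi(c):H].$$
The left side lies in $\mathfrak{p}$ and the right side is odd, a contradiction.
\end{proof}

\section{Real Simple Groups} \label{Simple}

The real simple groups were found by Tiep and Zalesski \cite{TZ}. That they are all strongly real is the work of many authors; see \cite{VG} and \cite[Theorem 3.1]{TV}.

\begin{theorem} \label{list}
A non-abelian finite simple group is real if and only if it is strongly real. The groups with these properties are $J_1$, $J_2$, $A_{10}$, $A_{14}$, and the simple groups among
\begin{enumerate}
\item[(1)] ${^3D}_4(q)$, $\POm^-(4m,q)$, $\POm^+(8,q)$ and $\Om(9,q)$, for any $q$;
\item[(2)] $\PSp(2n,q)$ and $\POm^+(4m,q)$, for $q\not\equiv 3\pmod 4$;
\item[(3)] $\Om(2n+1,q)$, for $q\equiv 1\pmod 4$.
\end{enumerate}
\end{theorem}

Here $\Om(9,q)\cong\Sp(8,q)$ when $q$ is even. We now state the main result, and deduce it from the theorems of Section \ref{Results}.

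\begin{theorem} \label{main}
Let $G\neq J_2$ be a non-abelian finite simple group, and consider the groups
\begin{equation} \label{three}
\Om(2n+1,q),\qquad \POm^+(4m,q),\qquad \PSp(2n,q),\qquad\text{with $q$ an odd non-square.}
\end{equation}
\begin{enumerate}
\item[(1)] Suppose $G$ is not in \eqref{three}. Then $G$ is strongly real if and only if $\QQ G$ is a direct product of matrix algebras over totally real fields.
\item[(2)] Suppose $G$ is in \eqref{three} and $q\equiv 1\pmod 4$. Then every $\chi\in\Irr(G)$ is afforded over the real field $\QQ(\chi,\sqrt q)$.
\item[(3)] Suppose $G$ is a strongly real orthogonal group in \eqref{three}. Then every $\chi\in\Irr(G)$ is afforded over the real field $\QQ(\chi,\tilde\chi)$, where $\tilde\chi$ is any irreducible character of the special orthogonal group lying over $\chi$.
\item[(4)] For every non-square $q\equiv 1\pmod 4$ and all sufficiently large $n$, the strongly real group $\PSp(2n,q)$ has a rational-valued irreducible character of Schur index $2$.
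\end{enumerate}
\end{theorem}
\begin{proof}
Statement (2) follows from Theorems \ref{Omodd} and \ref{PSp}, and (4) is Corollary \ref{sharp}. In (3), the character $\tilde\chi$ is real-valued, it has Schur index $1$ by Theorem \ref{Oodd}, and its restriction contains $\chi$ once. This proves (3).

In (1), the condition on $\QQ G$ makes $G$ real, hence strongly real. Conversely, we must show that $m(\chi)=1$ for all characters of the relevant groups in Theorem \ref{list}.

The group $J_1$ has elementary abelian Sylow $2$-subgroups, so its Schur indices are odd \cite[Theorem 10.9]{Is}, and hence equal to $1$. An irreducible character of $A_n$ occurs once in a rational representation of $S_n$, which settles $A_{10}$ and $A_{14}$. All Schur indices over $\QQ$ of ${^3D}_4(q)$ are $1$, by Barry for odd $q$ and Ohmori for even $q$; see \cite{Oh03}.

The classical groups with $q$ even are covered by Theorem \ref{even}. For $q$ odd we have $\SO^-(4m,q)=\Om^-(4m,q)\times\{\pm1\}$, so Theorem \ref{Oodd} covers $\POm^-(4m,q)$. In the remaining cases $q$ is an odd square, and Theorems \ref{Omodd} and \ref{PSp} apply with $\QQ(\sqrt q)=\QQ$.
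\end{proof}

The group $J_2$ has to be excluded, because its character of degree $336$ has Schur index $2$ \cite{Fe}.

\section{Twisted Centralizers} \label{Twisted}

\subsection{Groups over fields of odd characteristic}

Let $q$ be odd. Put $a=0$ if $V$ is orthogonal and $a=1$ if $V$ is symplectic, and define
$$\cG(V)=\{(g,\sigma)\in\GL(V)\times\Gamma \mid (gv,gw)=\bar\sigma^{a}(v,w)\text{ for all }v,w\in V\}.$$
This is a $\Gamma$-group with kernel $I(V)$. In the orthogonal case it is just $\gO(V)\times\Gamma$.

Let $c\in I(V)$ have Jordan decomposition $su$. Put $X=u-1$ and
$$M_k=\ker X^k/(\ker X^{k-1}+X\ker X^{k+1})\qquad(k\geq1).$$
The form $(v,X^{k-1}w)$ on $M_k$ is non-degenerate. It is symplectic if $k-a$ is even, and orthogonal otherwise. For $(g,\sigma)\in\cG(V)(c)$, let $g_k$ be $\bar\sigma^{\lfloor(k-a)/2\rfloor}$ times the map induced by $g$ on $M_k$. Let $s_k$ be the map induced by $s$.

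\begin{lemma} \label{wall}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] The maps $(g,\sigma)\mapsto(g_k,\sigma)$ are homomorphisms $\cG(V)(c)\to\cG(M_k)(s_k)$. Their common kernel $R$ is a $p$-group, and $C_{I(V)}(c)/R=\prod_kC_{I(M_k)}(s_k)$.
\item[(ii)] If $V$ is orthogonal, then $\delta(g)=\sum_{k\text{ odd}}\delta(g_k)$. If also $q\equiv1\pmod4$ and $\bar\sigma$ is a square in $\FF_q$, then $\theta(g)=\sum_{k\text{ odd}}\theta(g_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $gXg^{-1}\equiv\bar\sigma X\pmod{X^2}$, the map induced by $g$ on $M_k$ has multiplier $\bar\sigma^{a+1-k}$. This gives the homomorphisms. The map $C_{I(V)}(u)\to\prod_kI(M_k)$ is onto and its kernel is a $p$-group \cite[Section 2.6]{Wa}. Taking centralizers of the $p'$-element $s$ gives (i).

For (ii), the subspace $Y=\sum_j(\ker X^j\cap\mathrm{im}\,X^j)$ is totally isotropic and $g$-stable. It has a filtration whose factors are copies of the $M_k$, and on each of them $g$ acts as a power of $\bar\sigma$ times $g_k$. So $\det(g|_Y)$ is a power of $\bar\sigma$, up to sign. The space $Y^{\perp}/Y$ is the orthogonal sum of the spaces $X^{(k-1)/2}M_k$ with $k$ odd. On such a summand $g$ acts as $g_k$, and the form is that of $M_k$ up to sign. Both formulas follow.
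\end{proof}

From now on in this subsection, $c$ has odd order. Split each $M_k$ into \emph{components}, according to the orbits of the eigenvalues of $s_k$ under $x\mapsto x^q$ and $x\mapsto x^{-1}$. On the component with eigenvalue $1$, the centralizer of $s_k$ is the full isometry group. On any other component it is $\GL^{\epsilon}(m,Q)$ for some power $Q$ of $q$, where $\GL^+$ is the general linear group and $\GL^-$ is the unitary group. Decompose each component orthogonally into $s$-stable \emph{blocks} $V_i$, as follows.
\begin{enumerate}
\item[(a)] For eigenvalue $1$ in a symplectic $M_k$, take planes.
\item[(b)] For eigenvalue $1$ in an orthogonal $M_k$, take as many planes with square Gram determinant as possible. What is left, if nonzero, is one more block, of dimension $1$ or $2$.
\item[(c)] For $\GL^{\epsilon}(m,Q)$ with $Q\equiv\epsilon1\pmod4$, take $m$ blocks with centralizer $\GL^{\epsilon}(1,Q)$.
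\item[(d)] For $\GL^{\epsilon}(m,Q)$ with $Q\not\equiv\epsilon1\pmod4$, take $\lfloor m/2\rfloor$ blocks with centralizer $\GL^{\epsilon}(2,Q)$, and at most one with centralizer $\GL^{\epsilon}(1,Q)$. In each $\GL^{\epsilon}(2,Q)$, choose a cyclic maximal torus of order $Q^2-1$.
\end{enumerate}
Call the resulting unordered collection of blocks and tori a \emph{frame}. The group $\cG(V)(c)/R$ permutes the frames, and its kernel does so transitively. The number of frames is odd, by the description of the Sylow $2$-subgroups of classical groups in \cite{CF}. Let $\Pi$ be the stabilizer of one frame. Then $\Pi$ has odd index in $\cG(V)(c)/R$, and $\Pi_0$ is a direct product of wreath products with symmetric groups.

Call a block \emph{toral} unless it is a plane in (a) or a line in (b). For a non-toral block put $T_i=I(V_i)$ and $C_i=1$. For a toral block let $T_i$ be $\SO(V_i)$, or $\GL^{\epsilon}(1,Q)$, or the chosen torus, as the case may be. If $\dim V_i=2d$, then $T_i=\{x\in A_i\mid x\bar x=1\}$ for a subalgebra $A_i$ of $\mathrm{End}(V_i)$ determined by the frame, where the bar denotes the adjoint. Here $V_i$ is free of rank one over $A_i$, and either
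$$A_i=\FF_{q^{2d}},\quad |T_i|=q^d+1,\qquad\text{or}\qquad A_i=\FF_{q^d}\times\FF_{q^d},\quad |T_i|=q^d-1.$$
We speak of \emph{field type} and \emph{product type}. The group $W_i$ of $\FF_q$-automorphisms of $A_i$ commuting with the bar is $\ZZ/2d$ in field type. In product type it is $\ZZ/d\times\ZZ/2$, generated by the Frobenius map and the swap of the two factors. The stabilizer $\Pi_i$ of the block maps to $W_i$.

Let $C_i\leq W_i$ be the subgroup fixing $s|_{V_i}\in T_i$. It has order $2$ for the planes in (b) and for the blocks $\GL^{\epsilon}(2,Q)$, and it is trivial otherwise. In every case,
\begin{equation} \label{Ci}
\text{some homomorphism $W_i\to\ZZ/2$ is injective on $C_i$.}
\end{equation}
Indeed, in (b) we have $W_i=C_i$. For $\GL^-(2,Q)$ the generator of $C_i$ swaps the factors of $A_i$. For $\GL^+(2,Q)$ we have $Q=q^{d/2}\equiv3\pmod4$, so $d/2$ is odd, and $C_i$ is the subgroup of order $2$ in $\ZZ/d$.

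Put $T=\prod_iT_i$, a normal subgroup of $\Pi$. The elements of $\Pi_0/T$ that fix every block form the group $\prod_iC_i$.

\begin{lemma} \label{torus}
Every $\lambda\in\Irr(T)$ extends semilinearly in $\Pi$.
\end{lemma}
\begin{proof}
By Lemma \ref{tools}(ii), it is enough to treat $\lambda_i\in\Irr(T_i)$ in the image of $\Pi_i$ in $\cG(V_i)$. The case of a line is clear.

Let $V_i$ be orthogonal and toral. There is a generator $v_i$ of $V_i$ over $A_i$ with $(xv_i,yv_i)=\mathrm{Tr}_{A_i/\FF_q}(x\bar y)$, and $T_i$ permutes such generators simply transitively. So the normalizer of $A_i$ in $\gO(V_i)$ is $T_i\rtimes W_i$. An element $(tw,\sigma)$ of the stabilizer of $\lambda_i$ then acts on $L$ by $z\mapsto\lambda_i(t)\sigma(z)$, as required.

If $V_i$ is symplectic, then $\cG(V_i)=\Sp(V_i)\rtimes\Gamma$, where $\sigma$ corresponds to the similitude $\mathrm{diag}(\bar\sigma I,I)$. In case (a), this similitude raises each element of the upper unitriangular group $U$ to the power $\sigma$. So every linear character of $U$ is realizable for $U\rtimes\Gamma$. Each irreducible character of $\SL(2,q)$ contains some linear character of $U$ exactly once, and \eqref{divides} applies.

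Finally, let $V_i$ be symplectic and toral. In the Schr\"odinger model of a Weil representation of $\Sp(V_i)$, applying $\sigma$ to the matrix entries has the same effect as conjugating the group element by $\mathrm{diag}(\bar\sigma I,I)$. Hence the Weil representation is a semilinear $\cG(V_i)$-module. Its restriction to $T_i$ contains every linear character exactly once, except for the character $\nu$ of order $2$ \cite[Section 4]{Gr}. If $\lambda_i\neq\nu$, the $\lambda_i$-eigenline is the required extension. To treat $\nu$, let $r>1$ be the order of $s|_{V_i}$, which is odd, and take $\lambda_0\in\Irr(T_i)$ of order $r$. An element $\pi\in\Pi_i$ raises the cyclic group $T_i$ to a power congruent to $\sigma_{\pi}$ modulo $r$, so $\pi$ fixes $\lambda_0$. Now take the tensor product of the eigenlines for $\nu\lambda_0$ and $\lambda_0^{-1}$.
\end{proof}

\begin{lemma} \label{weyl}
Let $\lambda\in\Irr(T)$, and let $E$ be its stabilizer in $\Pi_0/T$. Suppose $S\leq\Pi/T$ has a homomorphism $\eta:S\to\ZZ/2$ with $S_0\cap\ker\eta=E$. Then $S$ is split.
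\end{lemma}
\begin{proof}
The group $D=E\cap\prod_iC_i$ is normal in $S$, and it is the product of the stabilizers $D_i\leq C_i$ of the $\lambda_i$. Every $\varphi\in\Irr(D)$ extends semilinearly, by \eqref{Ci} and Lemma \ref{tools}(ii).

The normal subgroup $Y=E_{\varphi}/D$ of $S_{\varphi}/D$ acts faithfully on the set of blocks. Since $\Pi_0$ is a product of wreath products, $Y$ is a Young subgroup $\prod_J\Sym(J)$: two blocks $i,j$ lie in the same $J$ when some element of $\Pi_0$ carries $(V_i,\lambda_i,\varphi_i)$ to $(V_j,\lambda_j,\varphi_j)$. The stabilizer of $J$ in $S_{\varphi}/D$ maps to $\Sym(J)$, whose representations are rational. So every $\xi\in\Irr(Y)$ extends semilinearly, by Lemma \ref{tools}(ii).

The group $(S_{\varphi}/D)_{\xi}/Y$ is split, because $\eta$ is injective on its kernel. Now apply Lemma \ref{tools}(i) twice.
\end{proof}

\begin{proposition} \label{localodd}
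Let $q$ be odd and let $c\in I(V)$ have odd order. Then $\cG(V)(c)$ is $2$-split. If $V$ is orthogonal, then $\gO(V)_{\kappa}(c)$ is also $2$-split, for every $\Delta\leq\Gamma$ and every $\kappa:\Delta\to\ZZ/2$.
\end{proposition}
\begin{proof}
Lemma \ref{torus}, Lemma \ref{weyl} with $\eta=0$, and Lemma \ref{tools}(i) show that $\Pi$ is split. The first claim follows from Lemma \ref{section}.

For the second, replace $\Pi$ by the preimage of $\Delta$. The kernel of $\delta+\kappa$ on $\Pi$ has odd index in $\gO(V)_{\kappa}(c)/R$. By Lemmas \ref{tools}(iii) and \ref{section}, it suffices to show that $\pi\psi=\psi\delta$ implies $\psi=\psi\delta$, for $\psi\in\Irr(\Pi_0)$.

By Lemma \ref{wall}(ii), $\delta$ vanishes on all direct factors of $\Pi_0$ except those coming from (b). Each of these is $\{\pm1\}$, or is $F\wr S_m$ with $F$ a dihedral group $\gO^{\pm}(2,q)$. On each of them $\pi$ induces an inner automorphism, so $\pi$ acts on its characters through $\sigma_{\pi}$ alone. The case $\{\pm1\}$ is immediate. The irreducible characters of $F\wr S_m$ correspond to partition-valued functions on $\Irr(F)$. Since $\delta$ vanishes on $S_m$, both $\sigma_{\pi}$ and $\delta$ act on these functions through $\Irr(F)$. But $\sigma_{\pi}$ fixes the linear characters of $F$, while multiplication by $\delta$ fixes the others. So a function on which the two actions agree is fixed by both.
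\end{proof}

The spinor norm needs a further argument, and here the square root of $q$ enters.

\begin{proposition} \label{localspin}
Let $q\equiv1\pmod4$, let $V$ be orthogonal, and let $\Delta=\Gal(L/\QQ(\sqrt q))$. Then $(\ker\theta\times\Delta)(c)$ is $2$-split for every $c\in\gO(V)$ of odd order.
\end{proposition}
\begin{proof}
Replace $\Pi$ by the preimage of $\Delta$. For $\sigma\in\Delta$ the element $\bar\sigma$ is a square in $\FF_q$, so Lemma \ref{wall}(ii) computes $\theta$ on $\Pi$. Let $\Pi^{\theta}$ and $T^{\theta}$ be the kernels of $\theta$ on $\Pi$ and $T$. By Lemma \ref{section}, it suffices to show that $\Pi^{\theta}$ is split. If $T^{\theta}=T$, then all orthogonal blocks are lines and $\Pi^{\theta}=\Pi$. So assume $T^{\theta}\neq T$, in which case $\Pi^{\theta}/T^{\theta}=\Pi/T$.

\emph{Reduction to a cup product.} Every irreducible character of $T^{\theta}$ is the restriction of some $\lambda\in\Irr(T)$. An element of its stabilizer sends $\lambda$ to $\lambda$ or to $\lambda\theta$, and we put $\eta=0$ or $\eta=1$ accordingly. By Lemmas \ref{weyl} and \ref{tools}(i), it is enough to show that $\lambda|_{T^{\theta}}$ extends semilinearly in $\Pi^{\theta}$.

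Let $T'$ be the product of the $T_i$ over the orthogonal blocks. The stabilizer of $\lambda|_{T^{\theta}}$ fixes the symplectic part of $\lambda$ and the odd-order part of the linear character of $T'$ given by $\lambda$. Both of these extend semilinearly by Lemma \ref{torus}. So we may assume that $\lambda$ is a linear character of $T'$ of $2$-power order, and work in the image of $\Pi$ in $\prod_{k\text{ odd}}\gO(M_k)\times\Delta$. This image is $T'\rtimes W$, where $W$ is the subgroup permuting the vectors $v_i$ from the proof of Lemma \ref{torus}. (In a line, take any nonzero vector as $v_i$.)

Let $S\leq W$ be the stabilizer of $\{\lambda,\lambda\theta\}$. For $t\in T'$ and $w\in S$ with $\theta(t)=\theta(w)$, let $tw$ act on $L$ by $z\mapsto\lambda(t)\sigma_w(z)$. Since $\sigma_w(\lambda(t'))=(-1)^{\eta(w)\theta(t')}\lambda(wt'w^{-1})$, this is a projective action with factor set $(-1)^{\eta(w)\theta(w')}$. So we must prove that
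$$\eta\cup\theta=0\quad\text{in } H^2(S,L^{\times}).$$
We may assume $\eta\neq0$. On $S$ we have $\theta=\sum_{\cO}\theta_{\cO}$, where $\cO$ runs over the $S$-orbits of orthogonal blocks and $\theta_{\cO}$ is the spinor norm on the sum of the blocks in $\cO$. Lines are fixed pointwise by $S$ and contribute nothing. For any other orbit choose $i\in\cO$, with stabilizer $S_i$, and let $\theta_i:S_i\to\ZZ/2$ be the spinor norm on $V_i$. Interchanging two copies of the even-dimensional space $V_i$ has spinor norm $\theta(-1_{V_i})$. Mapping $S$ to $\gO(V_i)\wr\Sym(\cO)$ therefore gives
\begin{equation} \label{thetaO}
\theta_{\cO}=\cor_{S_i}^S\theta_i+\theta(-1_{V_i})\,\sgn_{\cO}.
\end{equation}
We show that $\eta\cup\theta_{\cO}=0$. Let $\dim V_i=2d$, and let $r$ be the order of $s|_{V_i}$.

\emph{Field type.} Here $|T_i|\equiv2\pmod4$, so $\theta(-1_{V_i})=1$. The signs $\lambda(-1_{V_j})$ divide $\cO$ into two sets $\cO^+$ and $\cO^-$, which $w$ interchanges exactly when $\eta(w)=1$. So $S_i\leq\ker\eta$, and $\sgn_{\cO}=\cor_{\ker\eta}^S\,\sgn_{\cO^+}+|\cO^+|\eta$. By \eqref{thetaO}, the projection formula and \eqref{square}, the class $\eta\cup\theta_{\cO}$ is a multiple of $\eta\cup\iota$.

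Since $q\equiv1\pmod4$, the block $V_i$ is the only one of field type in its component. If $\sigma_w\equiv\pm1\pmod r$, then $w$ preserves that component, so $w\in S_i$ and $\eta(w)=0$. Thus $\eta$ factors through the image $\Gal(L/K)$ of $S$ in $\Delta$, and depends only on $\pm\sigma_w$ modulo $r$. We must check that $\eta$ kills each $(-1,L/K)_v$. This is clear from \eqref{artin} unless $v$ divides $r$. In that case, as $r$ divides $q^d+1$, the symbols of $-1$ and of $q^d$ agree modulo $r$. Finally, $\eta$ kills the symbol of $q^d$ because $q$ is a square in $K$.

\emph{Product type.} Here $4$ divides $|T_i|$, so $\theta(-1_{V_i})=0$, and it suffices to show that $\eta\cup\theta_i=0$ on $S_i$. Write $(j,\ep):S_i\to\ZZ/d\times\ZZ/2$ for the map to $W_i$. The Frobenius map preserves an isotropic half of $V_i$ and has determinant $\pm1$ on it, so its spinor norm is trivial. Hence $\theta_i$ is $0$ or $\ep$, and we prove that $\eta\cup\ep=0$.

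Let $\lambda_i$ have order $2^b$. If $b\leq1$, then $\eta=0$ on $S_i$. If $b\geq2$, then every $w\in S_i$ satisfies
\begin{equation} \label{cong}
\sigma_w\equiv(-1)^{\ep(w)}q^{j(w)}\pmod r,\qquad
\sigma_w\equiv(-1)^{\ep(w)}q^{j(w)}+2^{b-1}\eta(w)\pmod{2^b}.
\end{equation}
For $b=2$ this gives $\eta=\iota+\ep$, and $\eta\cup\ep=0$ by \eqref{square}.

Let $b\geq3$, so that $\ep=\iota$. Blocks $\GL^+(2,Q)$ do not occur when $q\equiv1\pmod4$, so $\ep$ is injective on $C_i$. In other words, $q$ has order exactly $d$ modulo $r$. By \eqref{cong}, $j$ and $\ep$ then depend only on $\sigma_w$ modulo $4r$, and $j$ vanishes when $\sigma_w\equiv\pm1\pmod{4r}$. Hence $j$, $\ep$ and $\eta$ all factor through the image $\Gal(L/K)$ of $S_i$. We must show that $\eta(\tau)=0$ for each $\tau=(-1,L/K)_v$. Since $\tau\equiv(-1)^{\ep(\tau)}\pmod{2^b}$, this amounts to
$$q^{j(\tau)}\equiv1\pmod{2^b}.$$

Suppose $j(\tau)\neq0$. As $\tau^2=1$, the integer $d$ is even and $j(\tau)=d/2$. Also $\tau\not\equiv\pm1\pmod{4r}$, so $v$ lies over a prime $\ell$ dividing $2r$, and $[K_v:\QQ_{\ell}]$ is odd. The symbol $\tau'=(q^{d/2},L/K)_v$ is the $d$th power of $(\sqrt q,L/K)_v$. So it is killed by $j$, $\ep$ and $\eta$, and \eqref{cong} gives $\tau'\equiv1\pmod{2^br}$. From \eqref{artin} and $q^d\equiv1\pmod{2^br}$, we conclude that $q^{d/2}\equiv1$ modulo the $\ell$-part of $2^br$. If $\ell$ were odd, then $\ep(\tau)=0$, and \eqref{artin} and \eqref{cong} would give $\tau\equiv1\pmod{4r}$, which is false. So $\ell=2$, and we have the required congruence.
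\end{proof}

\subsection{Groups over fields of characteristic two}

Now let $q$ be even. Elements of odd order are semisimple, and we define their components as before. In place of frames we use generalized Gelfand--Graev characters.

\begin{proposition} \label{unitary}
Let $q$ be even. Suppose $1\neq c\in I(V)$ has odd order, and $V$ is a single component for $c$. Then $\Pi=(I(V)\times\Gamma)(c)$ is split.
\end{proposition}
\begin{proof}
The algebra $A=\FF_q[c]$ is $\FF_{Q^2}$ or $\FF_Q\times\FF_Q$, where $\FF_Q$ is the set of self-adjoint elements. The space $V$ is a free $A$-module, of rank $m$ say. It carries a Hermitian form $h$ such that the bilinear form is $\mathrm{Tr}_{A/\FF_q}h$, and the quadratic form, if there is one, is $\mathrm{Tr}_{\FF_Q/\FF_q}h(v,v)$. The kernel $\Pi_0$ is the isometry group $\GL^{\epsilon}(m,Q)$ of $h$.

Let $\mu$ be a partition of $m$. All non-degenerate Hermitian forms of rank $m$ are equivalent. So there is an $A$-basis $v_{i,k}$, $1\leq k\leq\mu_i$, such that $h(v_{i,k},v_{i',k'})$ is $1$ if $i=i'$ and $k+k'=\mu_i+1$, and is $0$ otherwise. Let $\Delta$ be the image of $\Pi$ in $\Gamma$. For $\sigma\in\Delta$, the automorphism $c\mapsto c^{\sigma}$ of $A$, applied to coordinates, defines an element of $I(V)$. In this way $\Pi=\Pi_0\rtimes\Delta$.

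Give $v_{i,k}$ the weight $\mu_i+1-2k$. Define $f$ by $fv_{i,k}=v_{i,k+1}$, with $v_{i,\mu_i+1}=0$. Let $U_l$ be the group of $x\in\Pi_0$ such that $x-1$ raises weights by at least $l$. For $x\in U_2$, both $f$ and the weight $2$ part of $x$ are self-adjoint, so $\mathrm{tr}_A(fx)\in\FF_Q$. Put
$$\varphi(x)=(-1)^{\mathrm{Tr}_{\FF_Q/\FF_2}\mathrm{tr}_A(fx)}.$$
We use the following results of Kawanaka \cite{Ka}, which hold for linear and unitary groups in every characteristic (see also \cite[Section 4]{CS}). The linear character $\varphi$ of $U_2$ is $U_1$-invariant, and there is a unique $\xi\in\Irr(U_1)$ over it, of degree $[U_1:U_2]^{1/2}$. Moreover, every irreducible character of $\Pi_0$ has multiplicity one in $\Ind_{U_1}^{\Pi_0}\xi$ for some $\mu$. It therefore suffices to show that $\xi$ is realizable for $U_1\rtimes\Delta$.

Let $t\in\Pi_0$ multiply $v_{i,k}$ by $c$ if $\mu_i$ is even, and fix it if $\mu_i$ is odd. Both $t$ and $\Delta$ normalize $U_1$ and $U_2$ and fix $\varphi$, and $\sigma\in\Delta$ conjugates $t$ to $t^{\sigma}$. Since $U_1$ is a $2$-group and $t$ has odd order, $\xi$ has a unique extension $\hat\xi$ to $U_1\langle t\rangle$ with determinant $1$ at $t$ \cite[Corollary 8.16]{Is}. By uniqueness, $\hat\xi$ is invariant under $H=U_1\langle t\rangle\Delta$. Every linear character of $\langle t\rangle$ is realizable for $\langle t\rangle\Delta$. So by \eqref{divides}, $m_H(\hat\xi)$ divides all multiplicities in $\hat\xi|_{\langle t\rangle}$, and hence divides the algebraic integer $\hat\xi(t)$.

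On the other hand, $|\hat\xi(t)|^2$ is the trace of conjugation by $t$ on the linear endomorphisms of the module. Coset representatives for $U_1/U_2$ give a basis of this space, which $t$ permutes up to scalars. Now $t$ multiplies the matrix entries of weight $1$ by $c^{\pm1}$, and $c-1$ is a unit of $A$. So $t$ fixes only the trivial coset, and $|\hat\xi(t)|^2=1$. Thus $m_H(\hat\xi)=1$, and we restrict to $U_1\rtimes\Delta$.
\end{proof}

For the eigenvalue $1$ we rely on known results. In the next lemma, $H$ is $\Sp(V)$ or $\Om(V)$, according as $V$ is symplectic or orthogonal.

\begin{lemma} \label{unip}
Let $q$ be even.
\begin{enumerate}
\item[(i)] Every unipotent character of $H$ is afforded by the restriction of a rational representation of its stabilizer in $I(V)$.
\item[(ii)] There is an additive map $\chi\mapsto\chi^{\flat}$, from the virtual characters of $H$ to the integral combinations of unipotent characters, which commutes with $I(V)\times\Gamma$ and preserves values at unipotent elements.
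\end{enumerate}
\end{lemma}
\begin{proof}
(i) Unipotent representations of types $B$, $C$, $D$ and ${^2D}$ are defined over $\QQ$, by Lusztig \cite{Lu} (see also \cite{Ge}). In types $D_n$ and ${^2D}_n$, a unipotent character fixed by the graph automorphism of order $2$ has a rational-valued extension, by Dudas and Malle \cite{DuMa}. For $n\leq3$, all unipotent characters lie in the principal series, and the same holds because Hecke algebras of type $B$ split over $\QQ$. The extension occurs once in the representation induced from a rational representation of $H$, so it is afforded over $\QQ$.

(ii) Write $H=\mathbf{H}^F$, with $\mathbf{H}$ the connected algebraic group. In characteristic $2$, the centralizer of any semisimple element $s$ of the dual group is a Levi subgroup. Let $\mathbf{L}\leq\mathbf{H}$ be dual to it. By \cite[13.25, 13.30]{DM}, each $\chi\in\Irr(H)$ has the form $\pm R_{\mathbf{L}}^{\mathbf{H}}(\hat s\rho)$, where $\hat s$ is the linear character dual to $s$ and $\rho$ is unipotent. The triple $(\mathbf{L},\hat s,\rho)$ is unique up to $H$-conjugacy. Put $\chi^{\flat}=\pm R_{\mathbf{L}}^{\mathbf{H}}(\rho)$, with the same sign. For these groups Lusztig induction does not depend on a parabolic subgroup \cite{BM}, and it commutes with $I(V)$ and with Galois automorphisms. The character formula \cite[12.2]{DM} shows that $\chi^{\flat}=\chi$ on unipotent elements.
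\end{proof}

\begin{proposition} \label{localeven}
Let $q$ be even, and let $\Pi$ be $\Sp(V)\times\Gamma$ or any of the groups $\gO(V)_{\kappa}$. Then $\Pi(c)$ is $2$-split for every $c\in\Pi_0$ of odd order.
\end{proposition}
\begin{proof}
Let $V'$ be the fixed space of $c$. The kernel of $\Pi(c)$ is $H\times X_1\times\cdots\times X_n$, where $H$ is $\Sp(V')$ or $\Om(V')$, and the $X_i$ are the centralizers on the other components. The group $\Pi(c)$ permutes the $X_i$ and acts on $H$ through $I(V')$. By Proposition \ref{unitary}, Lemma \ref{unip}(i) and Lemma \ref{tools}(ii), every irreducible character of the kernel whose $H$-factor is unipotent has index $1$.

Given an invariant virtual character $\chi$, apply $\flat$ to the $H$-factor of each constituent. The result is still invariant, so it is realizable by Lemma \ref{basic}(i). It agrees with $\chi$ on all $2$-elements.
\end{proof}

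\section{Results on Schur Indices} \label{Results}

\subsection{$\gO^{\pm}(N,q)$, $\SO^{\pm}(N,q)$ and $\Om^{\pm}(N,q)$ with $q$ odd}

Gow \cite{Go85} showed that the representations of $\gO^{\pm}(N,q)$, for $q$ odd, can be written over $\RR$. We can now write them over their character fields.

\begin{theorem} \label{Oodd}
Let $q$ be odd. Every irreducible character of $\gO(V)$ or $\SO(V)$ has Schur index $1$ over $\QQ$. Moreover, no $\psi\in\Irr(\gO(V))$ and $\sigma\in\Gamma$ satisfy $\sigma\psi=\psi\delta\neq\psi$.
\end{theorem}
\begin{proof}
By Proposition \ref{localodd} and Theorem \ref{induction}, all indices for $\gO(V)\times\Gamma$, and for every $\gO(V)_{\kappa}$, are odd. Since $\gO(V)$ is real, its Schur indices are $1$.

Suppose $\sigma\psi=\psi\delta\neq\psi$. Then $\chi=\psi|_{\SO(V)}$ is irreducible, and $\QQ(\psi)=K(\sqrt a)$ is a quadratic extension of $K=\QQ(\chi)$. Choose a prime $\ell$, unramified in $K$, which lies under a place $v$ of $K$ that is inert in $K(\sqrt a)$. Then $(a,\ell)_K$ does not split at $v$. Enlarge $L$ to contain $\sqrt{\ell}$, and let $\kappa$ be the character of $\Delta=\Gal(L/K)$ cutting out $K(\sqrt{\ell})$. By Lemma \ref{twist}, the class of $(a,\ell)_K$ is a difference of two classes of odd order. This is a contradiction.

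The statement for $\SO(V)$ now follows from Lemma \ref{tools}(iii).
\end{proof}

\begin{theorem} \label{Omodd}
Let $q\equiv1\pmod4$ and $\dim V\not\equiv2\pmod4$. Then every $\chi\in\Irr(\Om(V))$ is afforded over $\QQ(\chi,\sqrt q)$.
\end{theorem}
\begin{proof}
Put $F=\QQ(\sqrt q)$. Let $G_1$, $G_2$, $G_3$ be the kernels of $\theta$, $\theta+\delta$, $\delta$ on $\gO(V)$.

We first check that $G_1$ is real. Let $c=su\in G_1$, and let $g\in\gO(V)$ invert $c$. If $C_{\gO(V)}(c)\not\leq G_1$, then we can choose $g\in G_1$. Otherwise Lemma \ref{wall} shows that $\theta$ vanishes on $C_{\gO(M_k)}(s_k)$ for each odd $k$. This centralizer then has no linear or unitary factor, so $s_k^2=1$ and $g_k$ centralizes $s_k$. Lemma \ref{wall}(ii), applied to $(g,-1)$, gives $\theta(g)=0$.

By Proposition \ref{localspin} and Theorem \ref{induction}, the Schur indices of $G_1$ over $F$ are odd, and so equal to $1$. Scaling the form shows that $G_2$ is also real, with all Schur indices $1$ over $F$. The same holds for $G_3$, by Theorem \ref{Oodd}. If $\dim V$ is odd, then $G_1$ or $G_2$ is $\Om(V)\times\{\pm1\}$, and we are done.

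Suppose $4$ divides $\dim V$. It is enough to find an irreducible character of some $G_i$ which lies over $\chi$ and has values in $F(\chi)$, since its restriction contains $\chi$ once. If $\chi$ is not invariant under some $G_i$, take the induced character. So assume that $\chi$ is invariant under $\gO(V)$, and let $\psi\in\Irr(\gO(V))$ lie over it. The restriction of $\psi$ to $\Om(V)$ is $\chi$ or $2\chi$.

In the first case, the Galois conjugates of $\psi$ over $F(\chi)$ are the characters $\psi\alpha$, where $\alpha$ runs over a subgroup of $\{0,\theta,\theta+\delta,\delta\}$. This subgroup does not contain $\delta$, by Theorem \ref{Oodd}. So the restriction of $\psi$ to $G_1$ or to $G_2$ has values in $F(\chi)$.

The second case cannot occur. To see this, take a real representation affording $\psi$. For $i=1,2$ there is an invertible real matrix $J_i$ which commutes with $G_i$ and anticommutes with the rest of $\gO(V)$, and $J_3=J_1J_2$ does the same for $G_3$. Each $J_i^2$ is a real scalar. The $J_i$ generate the commutant of $\Om(V)$, which is noncommutative, so $J_1J_2=-J_2J_1$. Hence $J_3^2=-J_1^2J_2^2$, and some $J_i^2$ is negative. The eigenspaces of this $J_i$ afford two distinct, complex conjugate characters of $G_i$. This is impossible because $G_i$ is real.
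\end{proof}

\subsection{$\PSp(2n,q)$ with $q\equiv1\pmod4$}

Let $G=\PSp(2n,q)$, and let $\tilde G=\PGSp(2n,q)$ be the projective similitude group. Let $\delta:\tilde G\to\ZZ/2$ be the multiplier modulo squares. We use one result of Schaeffer Fry and Taylor \cite[Theorem C]{ST}: if $q\equiv1\pmod4$ is not a square and $\chi\in\Irr(G)$ is not $\tilde G$-invariant, then $\sqrt q\in\QQ(\chi)$. (The semisimple label of such a character has the eigenvalue $-1$.)

\begin{theorem} \label{PSp}
Let $q\equiv1\pmod4$, let $\chi\in\Irr(G)$, and put $K=\QQ(\chi)$. Then $\chi$ is afforded over $K(\sqrt q)$. More precisely:
\begin{enumerate}
\item[(i)] If $q$ is a square, or if $\chi$ does not extend to $\tilde G$, then $m(\chi)=1$.
\item[(ii)] If $\chi$ extends to $\tilde\chi\in\Irr(\tilde G)$, and $\QQ(\tilde\chi)=K(\sqrt a)$, then the simple component of $\QQ G$ belonging to $\chi$ is Brauer equivalent to $(a,q)_K$.
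\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa:\Gamma\to\ZZ/2$ cut out $\QQ(\sqrt q)$, so that $\kappa(\sigma)=0$ exactly when $\bar\sigma$ is a square in $\FF_q$. The natural map $\cG(V)\to\tilde G\times\Gamma$ has kernel $\{\pm1\}$ and image $\tilde G_{\kappa}$. By Proposition \ref{localodd} and Theorem \ref{induction}, $[\chi]_{\tilde G_{\kappa}}$ has odd index. Passing to the subgroup $G\times\ker\kappa$ shows that the Schur index of $\chi$ over $\QQ(\sqrt q)$ is odd. It is therefore $1$, since $G$ is real. This proves the first assertion, and (i) follows from the result of \cite{ST} just quoted.

In (ii), Lemma \ref{twist} gives $[\chi]_{\tilde G_{\kappa}}=[\chi]_{G\times\Gamma}+(a,q)_K$. The left side has odd order, and the right side has order at most $2$. So both vanish.
\end{proof}

\begin{corollary} \label{sharp}
Let $q\equiv1\pmod4$ be a non-square. Let $\ell,\ell'$ be distinct odd primes modulo which $p$ is a quadratic non-residue, and let $2n\geq\ell+\ell'-2$. Then $\PSp(2n,q)$ has a rational-valued irreducible character of Schur index $2$.
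\end{corollary}
\begin{proof}
The dual group of $\tilde G$ is $\mathrm{Spin}(2n+1,q)$, with center $\langle z\rangle$. Take a semisimple element of $\SO(2n+1,\overline{\FF}_q)$ whose eigenvalues other than $1$ are the negatives of the primitive $\ell$th and $\ell'$th roots of unity, each occurring once. Let $s$ be a lift to the spin group. Every generator of $\langle s\rangle$ is conjugate to $s$ or to $zs$.

Let $\beta$ be the Brauer character of the spin module. If $1,x_1^{\pm1},\dots,x_n^{\pm1}$ are the complex lifts of the eigenvalues above, then
$$\beta(s)^2=\prod_i(1+x_i)(1+x_i^{-1})=4^k\ell\ell'$$
for some $k\geq0$, and $\beta(zs)=-\beta(s)$. So $s$ is not conjugate to $zs$, and $s^{\sigma}$ is conjugate to $s$ exactly when $\sigma$ fixes $\sqrt{\ell\ell'}$. As $p\equiv1\pmod4$, quadratic reciprocity makes $\ell\ell'$ a square modulo $p$. Hence $s^q$ is conjugate to $s$, and we may take $s\in\mathrm{Spin}(2n+1,q)$.

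The semisimple characters $\tilde\chi_s$ of $\tilde G$ are indexed by the semisimple classes of the dual group. They satisfy $\sigma\tilde\chi_s=\tilde\chi_{s^{\sigma}}$ and $\tilde\chi_{zs}=\tilde\chi_s\delta$, by their expression in Deligne--Lusztig characters \cite[Chapters 13, 14]{DM}. So $\chi=\tilde\chi_s|_G$ is irreducible and rational-valued, and $\QQ(\tilde\chi_s)=\QQ(\sqrt{\ell\ell'})$. By Theorem \ref{PSp} its Brauer class is $(\ell\ell',q)_{\QQ}$, which does not split at $\ell$.
\end{proof}

Such primes $\ell,\ell'$ exist for every $p$, by Dirichlet's theorem. For example, $q=5$, $\ell=3$, $\ell'=7$ gives a character of Schur index $2$ in $\PSp(2n,5)$ for all $n\geq4$.

\subsection{$\Sp(2n,q)$, $\gO^{\pm}(2n,q)$ and $\Om^{\pm}(2n,q)$ with $q$ even}

Our last theorem extends the results on indicators of these groups in \cite[Theorems 5.2 and 5.3]{TV} and \cite{Vi1,Vi2}, from the real place to all places.

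\begin{theorem} \label{even}
Let $q$ be even and $n\geq1$. Every irreducible character of $\Sp(2n,q)$, $\gO^{\pm}(2n,q)$ or $\Om^{\pm}(2n,q)$ has Schur index $1$ over $\QQ$.
\end{theorem}
\begin{proof}
By Proposition \ref{localeven} and Theorem \ref{induction}, all indices for $\Sp(V)\times\Gamma$, and for every $\gO(V)_{\kappa}$, are odd. This settles the real group $\Sp(V)$.

Let $\psi\in\Irr(\gO(V))$ lie over $\chi\in\Irr(\Om(V))$, and put $\Delta=\Gal(L/\QQ(\psi))$. Then $\Delta$ permutes the one or two constituents of $\psi|_{\Om(V)}$. Define $\kappa:\Delta\to\ZZ/2$ to have kernel $\Delta_{\chi}$. Then $\chi$ is invariant under $\gO(V)_{\kappa}$, so an odd multiple of $\chi$ is realizable for this group. By \eqref{divides}, applied to $\gO(V)_{\kappa}\leq\gO(V)\times\Delta$, the index $m(\psi)$ is odd. Since $\gO(V)$ is real, $m(\psi)=1$.

Finally, the sum of the Galois conjugates of $\psi$ is now the character of a rational representation, and its restriction to $\Om(V)$ contains $\chi$ once or twice. Since $m(\chi)$ is odd, $m(\chi)=1$.
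\end{proof}

\end{document}
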